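\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\bull}{\bullet}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{F\ell}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Pattern criteria for bundle structures]{A short proof of the pattern criteria for fiber bundle structures on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alland and Richmond showed that a Schubert variety in the flag variety is a fiber bundle over its image in a Grassmannian exactly when its permutation avoids the split patterns $3|12$ and $23|1$. They also showed that it is an iterated fiber bundle of Grassmannian Schubert varieties exactly when its permutation avoids $3412$, $52341$ and $635241$. We prove both theorems directly from the rank conditions, without Billey--Postnikov decompositions. The long case analysis behind the second theorem is replaced by one rule: cut the permutation at the first position where it avoids $3|12$.
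\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\K$ of any characteristic. Write $\Fl(n)$ for the variety of complete flags $V_\bull=(V_1\subset\cdots\subset V_n=\K^n)$, and let
$$\pi_r:\Fl(n)\to\Gr(r,n),\qquad V_\bull\mapsto V_r,$$
be the projection to the Grassmannian of $r$-planes. Let $E_i$ be the span of the first $i$ standard basis vectors $e_1,\ldots,e_i$. The Schubert variety of a permutation $w\in\mfS_n$ is
$$X_w:=\{V_\bull\in\Fl(n)\ |\ \dim(E_i\cap V_j)\geq\rho_w(i,j)\text{ for all }i,j\},$$
where $\rho_w(i,j)$ counts the entries among $w(1),\ldots,w(j)$ that are at most $i$. This paper gives short proofs of the two main theorems of Alland and Richmond \cite{AR18}. The first is stated in terms of split patterns, which are recalled in Definition \ref{D:split}.

\begin{theorem}[{\cite[Theorem 1.1]{AR18}}]\label{T:main}
For $w\in\mfS_n$ and $1\leq r<n$, the map $\pi_r:X_w\to\pi_r(X_w)$ is a Zariski-locally trivial fiber bundle if and only if $w$ avoids both $3|12$ and $23|1$ with respect to position $r$.
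\end{theorem}

\subsection{Complete parabolic bundle structures}

For $\mathbf a\subseteq[n-1]:=\{1,\ldots,n-1\}$, let $X_w^{\mathbf a}$ be the image of $X_w$ under the map that remembers only the spaces $V_j$ with $j\in\mathbf a$. Given $\sigma\in\mfS_{n-1}$, put $\sigma_i:=\{\sigma(1),\ldots,\sigma(i)\}$. Forgetting one subspace at a time produces the \textbf{tower} of $\sigma$,
$$X_w=X_w^{\sigma_{n-1}}\to X_w^{\sigma_{n-2}}\to\cdots\to X_w^{\sigma_1}\to pt.$$

\begin{definition}[\cite{AR18}]
The variety $X_w$ has a \textbf{complete parabolic bundle structure} if, for some $\sigma$, every map in the tower of $\sigma$ is a Zariski-locally trivial fiber bundle. For $n=1$ the condition is vacuous.
\end{definition}

Smooth Schubert varieties have such structures by work of Ryan \cite{Ry87} and Wolper \cite{Wo89}. By Lakshmibai and Sandhya \cite{LS90}, the smooth ones are those for which $w$ avoids $3412$ and $4231$. The second theorem settles the general case.

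\begin{theorem}[{\cite[Theorem 1.4]{AR18}}]\label{T:main2}
The variety $X_w$ has a complete parabolic bundle structure if and only if $w$ avoids $3412$, $52341$ and $635241$.
\end{theorem}

\subsection{Comparison with earlier proofs}

The proofs in \cite{AR18} rest on Billey--Postnikov (BP) decompositions, which originate in \cite{BP05} and are surveyed in \cite{OR24}. Theorem \ref{T:main} is deduced there from the characterization of fiber bundles by supports and descent sets due to Richmond and Slofstra \cite[Theorem 3.3, Proposition 4.2]{RS16}. Theorem \ref{T:main2} needs in addition the associativity of BP decompositions \cite[Lemma 4.3]{RS16} and the existence of a position at which both split patterns are avoided. That existence statement \cite[Proposition 3.4]{AR18} is the main work, and it is proved by a nested analysis of permutation arrays that ends in ten configurations. More recently, Gaetz and Gao \cite{GG25} characterized BP decompositions in all finite Weyl groups by patterns in root systems. Their criterion generalizes Theorem \ref{T:main}, and they also recover the classification in Theorem \ref{T:main2}.

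The proof below is simpler in two respects. First, we name the position: it is the first one at which $w$ avoids $3|12$. Verifying this choice involves only six entries of $w$ (Proposition \ref{P:first}). Second, we read the fibers of $\pi_r$ off the rank conditions, so no Coxeter groups, root systems or BP decompositions appear. The only fact about Schubert varieties that we quote is their dimension.

Several ideas are borrowed. The numbers $l$ and $m$ below and the outline of the induction for Theorem \ref{T:main2} come from \cite{AR18}. Comparing the fiber over the base point with a generic fiber, and trivializing by local sections of a group action, are ideas from \cite[Section 4]{RS16}. Our Lemma \ref{L:fiber} is a linear algebra counterpart of the criterion proved there. Discarding redundant rank conditions is in the spirit of Fulton's essential set \cite{Fu92}.

\section{Preliminaries}

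Varieties are reduced, and ``bundle'' means Zariski-locally trivial fiber bundle. We set $E_0=0$ and $\rho_w(0,j)=0$. We use the standard fact that $\dim X_w=\ell(w)$, the number of inversions of $w$; see \cite[Chapter 10]{Fu97}, and \cite[Section 2.1]{BK05} for arbitrary characteristic. If $F_\bull$ is a complete flag in a $k$-dimensional space and $x\in\mfS_k$, then $X_x(F_\bull)$ denotes the Schubert variety of $x$ formed with $F_\bull$ in place of $E_\bull$.

Fix $w\in\mfS_n$ and $1\leq r<n$. We call $w(1),\ldots,w(r)$ the \textbf{left} entries of $w$, and $w(r+1),\ldots,w(n)$ the \textbf{right} entries.

\begin{definition}[\cite{AR18}]\label{D:split}
With respect to position $r$, the permutation $w$ \textbf{contains}
\begin{itemize}
\item $3|12$ if it has a subsequence $x\,y\,z$ with $y<z<x$ whose only left entry is $x$;
\item $23|1$ if it has a subsequence $a\,b\,c$ with $c<a<b$ whose only right entry is $c$.
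\end{itemize}
Otherwise it \textbf{avoids} that split pattern. We say that $r$ is \textbf{good} for $w$ if $w$ avoids both.
\end{definition}

Let $u\in\mfS_r$ and $u'\in\mfS_{n-r}$ have the same relative orders as the left and right entries, respectively. Let $l$ be the smallest right entry and $m$ the largest left entry. The values below $l$ are all left entries, and the remaining left entries become $l,\ldots,r$ in $u$. An occurrence of $23|1$ can always be taken to end in $l$, so
\begin{equation}\label{Eq:decreasing}
w\text{ avoids }23|1\quad\Longleftrightarrow\quad l,\ldots,r\text{ appear in decreasing order in }u.
\end{equation}
Put $d_i:=\rho_w(i,r)$. Then $d_i=i$ for $i<l$, $d_i<i$ for $i\geq l$, and $d_m=r$. Hence every point of
$$Y:=\{V\in\Gr(r,n)\ |\ \dim(E_i\cap V)\geq d_i\text{ for all }i\}$$
satisfies $E_{l-1}\subseteq V\subseteq E_m$. Both $E_r$ and $V^w:=\langle e_{w(1)},\ldots,e_{w(r)}\rangle$ lie in $Y$, and $\pi_r(X_w)\subseteq Y$.

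Each rank condition involves a single $V_j$. The fiber of $X_w$ over $V\in Y$ is therefore a product $L(V)\times R(V)$. Here $L(V)\subseteq\Fl(V)$ is cut out by the conditions with $j\leq r$, and $R(V)\subseteq\Fl(\K^n/V)$ by those with $j\geq r$. Since $\rho_w(i,j)=\rho_u(d_i,j)$ for $j\leq r$, we have
\begin{equation}\label{Eq:L}
L(V)=\{V_\bull\in\Fl(V)\ |\ \dim(E_i\cap V_j)\geq\rho_u(d_i,j)\text{ for all }i\leq n,\ j\leq r\}.
\end{equation}

The two factors are related by \textbf{duality}. Take annihilators, list the dual basis in reverse order, and set $w^*(k):=n+1-w(n+1-k)$. The numbers $\dim(E_i^\perp\cap V_j^\perp)$ and $\rho_{w^*}(n-i,n-j)$ are obtained from $\dim(E_i\cap V_j)$ and $\rho_w(i,j)$ by adding $n-i-j$, so $X_w$ is carried to $X_{w^*}$. This replaces $r$ by $n-r$ and $l$ by $n+1-m$. It exchanges $L$ with $R$, and $23|1$ with $3|12$.

\section{Proof of the main theorems}

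We first describe the fibers.

\begin{lemma}\label{L:fiber}
Let $V\in Y$.
\begin{enumerate}
\item $L(V)$ contains a copy of $X_u$, and equals it when $V=V^w$.
\item If $w$ contains $23|1$, then $\dim L(E_r)>\ell(u)$.
\item If $w$ avoids $23|1$, then $L(V)=X_u(F_\bull)$ for every complete flag $F_\bull$ in $V$ that includes $E_1,\ldots,E_{l-1}$.
\end{enumerate}
The same statements hold for $R$, $u'$ and $3|12$, with the complete flags in $\K^n/V$ that include $E_m/V,\ldots,E_n/V$.
\end{lemma}

\begin{proof}
By duality, it is enough to treat $L$.

(1) The distinct spaces $E_i\cap V$ form a complete flag $F^V_\bull$ in $V$, and $F^V_{d_i}\subseteq E_i\cap V$ because $V\in Y$. Thus $X_u(F^V_\bull)\subseteq L(V)$ by \eqref{Eq:L}. If $V=V^w$, then $F^V_{d_i}=E_i\cap V$ and $d_i$ takes all the values $1,\ldots,r$, so equality holds.

(2) By \eqref{Eq:decreasing}, some $k$ with $l\leq k<r$ precedes $k+1$ in $u$. Exchanging these two values gives $x\in\mfS_r$ with $\ell(x)=\ell(u)+1$. For $i\leq r$ with $i\neq k$, we have $\rho_x(i,j)=\rho_u(i,j)\geq\rho_u(d_i,j)$. Since $d_k<k$, we also have
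$$\rho_x(k,j)\geq\rho_x(k-1,j)=\rho_u(k-1,j)\geq\rho_u(d_k,j).$$
The conditions in \eqref{Eq:L} with $i>r$ hold for every flag in $E_r$. Hence $X_x\subseteq L(E_r)$.

(3) Let $Z\subseteq\Fl(V)$ be defined by the conditions $\dim(E_i\cap V_j)\geq\rho_u(i,j)$ with $i<l$. It contains both $L(V)$ and $X_u(F_\bull)$. Take $V_\bull\in Z$ and $l\leq k\leq r$. If none of $u(1),\ldots,u(j)$ lies in $\{l,\ldots,k\}$, then
$$\rho_u(k,j)=\rho_u(l-1,j)\leq\dim(E_{l-1}\cap V_j)\leq\dim(F_k\cap V_j).$$
If one of them does, then all of $k+1,\ldots,r$ precede it by \eqref{Eq:decreasing}, and so
$$\rho_u(k,j)=j+k-r\leq\dim(F_k\cap V_j).$$
Thus $Z=X_u(F_\bull)$. This applies in particular to $F^V_\bull$, so $Z\subseteq L(V)$ by the proof of (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Part (1) of the lemma shows that $\pi_r(X_w)=Y$ and that the fiber over $V^w$ has dimension $\ell(u)+\ell(u')$. If $r$ is not good, then the fiber over $E_r$ has larger dimension, by parts (1) and (2). Therefore
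\begin{equation}\label{Eq:dimension}
\text{if all fibers of $\pi_r:X_w\to Y$ have the same dimension, then $r$ is good.}
\end{equation}
In particular, $r$ is good if $\pi_r:X_w\to Y$ is a bundle.

Now let $r$ be good. Cover $Y$ by its intersections $U$ with the standard affine charts of the Grassmannian $\{V\ |\ E_{l-1}\subseteq V\subseteq E_m\}$. On such a chart, $e_1,\ldots,e_{l-1}$ extends to a basis of $V$ depending regularly on $V$, and a fixed set of coordinate vectors extends this to a basis of $E_m$. Append $e_{m+1},\ldots,e_n$ and use these vectors as the columns of a matrix. We obtain a morphism $g:U\to\GL_n$ with
$$g(V)E_r=V,\qquad g(V)E_i=E_i\quad\text{for $i<l$ and for $i\geq m$}.$$
Identify the variety of flags through $E_r$ with $\Fl(r)\times\Fl(n-r)$. By part (3), applied to the flags that $g(V)E_\bull$ induces in $V$ and $\K^n/V$, the fiber over $V$ is $g(V)(X_u\times X_{u'})$. Hence
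\begin{equation}\label{Eq:chart}
U\times X_u\times X_{u'}\to X_w\cap\pi_r^{-1}(U),\qquad(V,\xi)\mapsto g(V)\xi,
\end{equation}
is an isomorphism over $U$, with inverse $V_\bull\mapsto(V_r,\,g(V_r)^{-1}V_\bull)$.
\end{proof}

The same trivialization gives a recursion for towers.

\begin{proposition}\label{P:tower}
Let $n\geq2$. Then $X_w$ has a complete parabolic bundle structure if and only if there is a good position $r$ for which $X_u$ and $X_{u'}$ both have one.
\end{proposition}

\begin{proof}
Take $\sigma\in\mfS_{n-1}$ and put $r:=\sigma(1)$. If the tower of $\sigma$ consists of bundles, then all fibers of the composite $X_w\to X_w^{\sigma_1}=Y$ have the same dimension, so $r$ is good by \eqref{Eq:dimension}. We therefore need only consider those $\sigma$ for which $r$ is good.

The rest of $\sigma$ is a shuffle of some $\tau\in\mfS_{r-1}$ with the shift by $r$ of some $\tau'\in\mfS_{n-r-1}$, and every pair $\tau,\tau'$ arises in this way. Write $\sigma_i=\mathbf b\cup\{r\}\cup(r+\mathbf c)$ with $\mathbf b\subseteq[r-1]$ and $\mathbf c\subseteq[n-r-1]$. The formula in \eqref{Eq:chart} and its inverse make sense for partial flags that include $V_r$, and they commute with forgetting other subspaces. They thus identify the part of $X_w^{\sigma_i}$ over $U$ with $U\times X_u^{\mathbf b}\times X_{u'}^{\mathbf c}$.

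Over $U$, the maps $X_w^{\sigma_i}\to X_w^{\sigma_{i-1}}$ with $i\geq2$ are consequently the maps in the towers of $\tau$ and $\tau'$, each multiplied by an identity map. A product $f\times\mathrm{id}$ is a bundle exactly when $f$ is, as one sees by restricting to a point of the second factor. So the tower of $\sigma$ consists of bundles if and only if the towers of $\tau$ and $\tau'$ do.
\end{proof}

It remains to find a good position. Every permutation avoids $3|12$ with respect to position $n-1$, so the following choice is always available.

\begin{proposition}\label{P:first}
Let $n\geq2$, and suppose that $w\in\mfS_n$ avoids $3412$, $52341$ and $635241$. Then the first position $r$ with respect to which $w$ avoids $3|12$ is good.
\end{proposition}

\begin{proof}
Suppose that $a\,b|c$ is an occurrence of $23|1$ at position $r$, so that $r\geq2$. We make two uses of the minimality of $r$.

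First, the largest left entry $m$ is $w(1)$. Indeed, if $m=w(p)$ with $p>1$, then there is an occurrence of $3|12$ at position $p-1$. Its entries are smaller than $m$, and inserting $m$ into it gives $3412$. As $a<b\leq m$, it follows that $m\,a\,b$ is a subsequence of $w$ and that $b<m$.

Second, there is an occurrence $x|y\,z$ of $3|12$ at position $r-1$. It is not an occurrence at position $r$, so $y=w(r)$. Thus $a$ precedes $y$, and $z$ is a right entry with $y<z<m$. If $c<z$, then $z$ precedes $c$, since otherwise $m|c\,z$ would be an occurrence of $3|12$ at position $r$.

If $a<y$, then $m\,a\,y\,z\,c$ is an occurrence of $52341$. So $y<a<b$, and $b$ precedes $y$. No right entry $t$ satisfies $y<t<a$, because $a\,b\,y\,t$ would be an occurrence of $3412$. Applying this to $t=c$ and $t=z$ gives $c<y<a<z$. Hence $w$ has the subsequence
$$m\ a\ b\ y\ z\ c.$$
If $b>z$, this is an occurrence of $635241$. If $b<z$, then deleting $y$ leaves an occurrence of $52341$. Both are contradictions.
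\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main2}]
We use induction on $n$, the case $n=1$ being trivial. Suppose that $w$ avoids the three patterns. By Proposition \ref{P:first} it has a good position $r$. The permutations $u$ and $u'$ also avoid the three patterns, so $X_u$ and $X_{u'}$ have complete parabolic bundle structures. By Proposition \ref{P:tower}, so does $X_w$.

Conversely, suppose that $X_w$ has such a structure. By Proposition \ref{P:tower} and induction, there is a good position $r$ for which $u$ and $u'$ avoid the three patterns. An occurrence of one of them in $w$ must then use both left and right entries, and so it gives a good position of the pattern itself. The following subsequences show that there is no such position.
\begin{center}
\begin{tabular}{lll}
\toprule
pattern & occurrence of $3|12$ & occurrence of $23|1$\\
\midrule
$3412$ & $3|12$ at positions $1,2$ & $34|2$ at position $3$\\
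$52341$ & $5|34$ at positions $1,2$ & $23|1$ at positions $3,4$\\
$635241$ & $6|24$ at positions $1,2,3$ & $35|1$ at positions $4,5$\\
\bottomrule
\end{tabular}
\end{center}
Hence $w$ avoids all three patterns.
\end{proof}

The induction is constructive. One takes $\sigma(1)$ to be the first position at which $w$ avoids $3|12$, and then repeats on $u$ and $u'$. The fibers of the resulting tower are the Grassmannian Schubert varieties $Y$ met along the way.

\section{Examples}

\begin{example}
For $w=53241$, we have
$$X_w=\{V_\bull\in\Fl(5)\ |\ \dim(E_3\cap V_3)\geq2\}.$$
The subsequence $5\,2\,4$ is an occurrence of $3|12$ at positions $1$ and $2$, and the first position avoiding $3|12$ is $r=3$. Here $u=321$ and $u'=21$, so $X_w$ is a bundle with fiber $\Fl(3)\times\Fl(2)$ over $Y=\{V\in\Gr(3,5)\ |\ \dim(E_3\cap V)\geq2\}$. Repeating the rule on $u$ and $u'$ gives $\sigma=3124$.

Position $r=4$ is not good, because of the occurrence $24|1$. Now $u=4213$, so the fiber over $V^w$ has dimension $4$. The fiber over $E_4$ is all of $\Fl(4)$, which has dimension $6$.
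\end{example}

\begin{example}
Each of the three patterns stops the proof of Proposition \ref{P:first} at a different step. Cutting at the first position that avoids $3|12$ gives
$$341|2,\qquad 523|41,\qquad 6352|41.$$
In the first, the largest left entry is not $w(1)$. In the second, $a=2$ is smaller than $y=3$. In the third, $(m,a,b,y,z,c)=(6,3,5,2,4,1)$ is the whole permutation.
\end{example}

\end{document}
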